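# A short proof of the Mielke–Rossi–Savaré vanishing-viscosity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mielke, Rossi and Savaré proved that reparametrized viscous approximations of a rate-independent system on a Finsler manifold converge, without loss of length, to a parametrized metric solution. We give a short proof under the same hypotheses. Completing a square turns the viscous inequality into two identities. One expresses the speed as a linear function of the velocity, independent of the viscosity. Both identities pass to the limit by weak continuity, and at zero viscosity they say that the limit is a solution.

## 1. The theorem

We use the setting of [MRS09, §3]. Let $Q$ be a finite-dimensional smooth manifold. Each tangent space carries a norm $\|\cdot\|_q$, and $(q,v)\mapsto\|v\|_q$ is continuous on $TQ$. The induced length distance $d$ is assumed to make $Q$ a complete metric space. Give $X=[0,T]\times Q$ the distance $d_X=|t-\tilde t|+d(q,\tilde q)$, and let $E\in C^1(X)$. The *slope* of $E$ is the continuous function
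$$
\xi(t,q)=\max_{\|v\|_q\le 1}\langle D_qE(t,q),v\rangle .
$$

Fix $I=[s_0,s_1]$. A *path* is an absolutely continuous (AC) map $x=(t,q):I\to X$ with $t$ nondecreasing. Its *speed* is $|q'|=\|q'\|_q$, and its *dissipated power* is
$$
P[x]:=-\langle D_qE(x),q'\rangle=\partial_tE(x)\,t'-(E\circ x)' . \tag{1}
$$
By the definition of the slope,
$$
|P[x]|\le \xi(x)\,|q'|\quad\text{a.e.} \tag{2}
$$

For $\varepsilon>0$, an *$\varepsilon$-viscous solution* is a curve $u\in AC([0,T];Q)$ such that, along its graph $\tau\mapsto(\tau,u(\tau))$,
$$
P\ \ge\ |u'|+\frac\varepsilon2|u'|^2+\frac1{2\varepsilon}\big((\xi-1)^+\big)^2\quad\text{a.e.} \tag{3}
$$

Let $M:[0,\infty)^3\to[0,\infty]$ be any function such that $M(\alpha,\nu,\xi)\ge\nu\xi$, with equality exactly when
$$
(\alpha>0\Rightarrow\xi\le1)\quad\text{and}\quad(\nu>0\Rightarrow\xi\ge1). \tag{4}
$$
In [MRS09], $M$ is also required to be lower semicontinuous and homogeneous in $(\alpha,\nu)$. We do not need these properties. A path is a (possibly degenerate) *parametrized metric solution* if
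$$
P[x]\ \ge\ M\big(t',|q'|,\xi(x)\big)\quad\text{a.e.} \tag{5}
$$
It is *nondegenerate* if $t'+|q'|>0$ a.e.

The following is the main theorem of [MRS09] ("Vanishing viscosity limit", §3.2). Throughout, $\rightharpoonup$ denotes weak convergence in $L^1(I)$.

**Theorem.** *For each $\varepsilon>0$, let $u_\varepsilon$ be an $\varepsilon$-viscous solution. Let $t_\varepsilon:I\to[t_{0,\varepsilon},T]$ be AC, nondecreasing and onto, and put $q_\varepsilon=u_\varepsilon\circ t_\varepsilon$. Suppose that, as $\varepsilon\downarrow0$,*
$$
t_{0,\varepsilon}\to0,\qquad q_\varepsilon(s_0)\to q_0,\qquad m_\varepsilon:=t_\varepsilon'+|q_\varepsilon'|\rightharpoonup m .
$$
*Then there are a sequence $\varepsilon_n\downarrow0$ and a path $x=(t,q)$ with $x(s_0)=(0,q_0)$ such that:*

**(a)** *$(t_{\varepsilon_n},q_{\varepsilon_n})\to x$ uniformly on $I$.*

**(b)** *$t_{\varepsilon_n}'\rightharpoonup t'$, $\ |q_{\varepsilon_n}'|\rightharpoonup|q'|$, and $\int_{t_{0,\varepsilon_n}}^T|u_{\varepsilon_n}'|\,d\tau\to\int_I|q'|\,ds$.*

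**(c)** *$x$ is a parametrized metric solution, and it is nondegenerate if $m>0$ a.e.*

## 2. Previous proofs and what is new

Efendiev and Mielke [EM06] introduced the reparametrization method in Euclidean space. They used Young measures to show that, under an additional condition, the arclength parametrization survives in the limit.

The proof in [MRS09] writes the rescaled inequality (3) in terms of the singular integrand
$$
M_\varepsilon(\alpha,\nu,\xi)=\nu+\frac{\varepsilon\nu^2}{2\alpha}+\frac{\alpha}{2\varepsilon}\big((\xi-1)^+\big)^2 .
$$
After applying Arzelà–Ascoli, it has four stages:

1. Extract an unidentified weak limit $\eta\ge|q'|$ of the speeds by the Dunford–Pettis theorem.
2. Compute the $\Gamma$-limit $M_0$ of $M_\varepsilon$, and bound $\liminf\int M_\varepsilon$ from below by Ioffe's theorem [Io77].
3. Upgrade the resulting integral inequality to a pointwise identity, using a separate characterization of solutions.
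4. Return to the chain of inequalities and use strict monotonicity of $M_0$ to obtain $\eta=|q'|$.

The shortest earlier route that I know uses a commented-out passage in the arXiv source of [MRS09]. That passage replaces Ioffe's theorem in stage 2 by a direct estimate. It uses the bound $M_\varepsilon\ge\nu\max\{1,\xi\}$ and products of weakly and uniformly convergent sequences. It still works with $M_\varepsilon$ and $M_0$, and it leaves stages 1, 3 and 4 in place.

Later papers treat more general systems, again by passing to the limit in an energy–dissipation inequality [MRS12a, MRS16a, MRS16b]. Ioffe's theorem is still used in the smooth finite-dimensional setting of [MRS16b]. The approach of [MRS12b] avoids parametrized solutions and instead uses convergence of measures and blow-up at the jumps.

**What is new** is the proof. Put
$$
\lambda:=\max\{1,\xi\}\in C(X).
$$
The viscous problem and its limit are governed by the same system,
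$$
|q'|=\frac{P[x]}{\lambda(x)},\qquad\big(\lambda(x)-1\big)\,t'=\varepsilon\,|q'|\qquad\text{a.e.}, \tag{$S_\varepsilon$}
$$
with $\varepsilon>0$ and $\varepsilon=0$ respectively. The right side of the first equation is linear in the velocity, has continuous coefficients, and does not contain $\varepsilon$. So the speed, which in general is only weakly lower semicontinuous, is weakly continuous along solutions, and its limit can be written down directly.

This replaces all four stages. The proof needs no $M_\varepsilon$ or $M_0$, no weak compactness theorem, no lower semicontinuity theorem for integral functionals, and no integrated energy inequality. It extracts a subsequence only once. To my knowledge this argument has not appeared before.

Its ingredients have precedents. The function $\lambda$ appears in [MRS09] as a multiplier in the limit problem, and Negri [Ne14] also characterizes limit evolutions by two equations. The second equation of $(S_\varepsilon)$ is an overstress law of Perzyna type [Pe66]. Toader and Zanini [TZ06] obtain local stability in a crack model by passing to the limit in such a law. Replacing a norm by a linear form that attains it is the idea behind calibrations [HL82].

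## 3. Preliminaries

Besides Arzelà–Ascoli, we use three standard facts about curves. By continuity of the norms, in a chart around any point $p$ we have $d(y,z)/\|y-z\|_p\to1$ as $y,z\to p$ with $y\ne z$. Hence $(Q,d)$ is locally compact, absolute continuity can be checked in charts, and $|q'|(s)=\lim_{h\to0}d(q(s+h),q(s))/|h|$ wherever $q$ is differentiable.

**(F1)** *Closed bounded subsets of $X$ are compact.* This follows from the Hopf–Rinow theorem: closed balls in a complete, locally compact length space are compact [BH99, I.3.7].

**(F2)** *If $g\in L^1(I)$ and $d(q(a),q(b))\le\int_a^b g$ for all $a<b$, then $q$ is AC and $|q'|\le g$ a.e.* For the inequality, divide by $b-a$ and apply Lebesgue's differentiation theorem.

**(F3)** *Let $u\in AC([0,T];Q)$, let $t:I\to[0,T]$ be AC and nondecreasing, and let $N\subset[0,T]$ be a null set. Then $q=u\circ t$ is AC. For a.e. $s$, either $t'(s)=0$ and $q'(s)=0$, or $t(s)\notin N$ and $q'(s)=t'(s)\,u'(t(s))$. Moreover $\int_I|q'|=\int_{t(I)}|u'|$.*

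Indeed, enlarge $N$ to a Borel null set outside which $u$ is differentiable, and use the substitution formula $\int_{t(a)}^{t(b)}g=\int_a^b(g\circ t)\,t'$ for Borel $g\ge0$. Taking $g=\mathbf 1_N$ shows that $t(s)\notin N$ a.e. on $\{t'>0\}$, so the ordinary chain rule applies there. Taking $g=|u'|$ (set to $0$ on $N$) and using (F2) gives the remaining assertions.

We also use that weak limits can be multiplied by uniform limits:
$$
g_n\rightharpoonup g\ \text{ and }\ c_n\to c\text{ in }C(I)\quad\Longrightarrow\quad c_ng_n\rightharpoonup cg . \tag{6}
$$
This holds because $\|(c_n-c)g_n\|_1\le\|c_n-c\|_\infty\sup_k\|g_k\|_1\to0$.

**Lemma.** *Let $f_n,f:I\to\mathbb R$ be AC, with $f_n\to f$ pointwise. If $|f_n'|\le Cm_n$ a.e. and $m_n\rightharpoonup m$, then $f_n'\rightharpoonup f'$.*

*Proof.* If $h$ is a step function, then $\int h\,(f_n'-f')$ is a fixed finite linear combination of values of $f_n-f$, so it tends to $0$. Hence, for $\varphi\in L^\infty(I)$,
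$$
\limsup_n\Big|\int\varphi\,(f_n'-f')\Big|\le\lim_n\int|\varphi-h|\,(Cm_n+|f'|)=\int|\varphi-h|\,(Cm+|f'|).
$$
The right side can be made arbitrarily small, since step functions are dense in $L^1$ of the finite measure $(Cm+|f'|)\,ds$. ∎

## 4. Proof of the Theorem

**Step 1: the viscous paths solve $(S_\varepsilon)$.** Work along the graph of $u_\varepsilon$, and write $\nu=|u_\varepsilon'|$. Since $(\xi-1)^+=\lambda-1$, inequalities (2) and (3) give, outside a null set $N$,
$$
\lambda\nu\ \ge\ P\ \ge\ \nu+\frac\varepsilon2\nu^2+\frac{(\lambda-1)^2}{2\varepsilon}
\ =\ \lambda\nu+\frac{(\lambda-1-\varepsilon\nu)^2}{2\varepsilon}.
$$
Therefore $P=\lambda\nu$ and $\lambda-1=\varepsilon\nu$. Evaluate these identities at $t_\varepsilon(s)$ and multiply by $t_\varepsilon'(s)$. By (F3), $(t_\varepsilon,q_\varepsilon)$ is a path that solves $(S_\varepsilon)$. On $\{t_\varepsilon'=0\}$, both equations read $0=0$ a.e.

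**Step 2: a uniform limit.** Take any sequence $\varepsilon_n\downarrow0$, and write $x_n=(t_n,q_n)$ and $m_n$ for the corresponding objects. For $a<b$,
$$
d_X\big(x_n(a),x_n(b)\big)\le\int_a^b m_n . \tag{7}
$$
The continuous nondecreasing functions $s\mapsto\int_{s_0}^s m_n$ converge pointwise to a continuous function. They therefore converge uniformly, and so are bounded and equicontinuous. By (7), (F1) and the convergence of $x_n(s_0)$, the $x_n$ are equicontinuous and take values in one compact set $K$.

By Arzelà–Ascoli, a subsequence converges uniformly to a map $x=(t,q)$ with $x(s_0)=(0,q_0)$ and $t$ nondecreasing. The limit satisfies (7) with $m$ in place of $m_n$, so it is a path. This proves (a).

**Step 3: the limit solves $(S_0)$.** We have $0\le t_n'\le m_n$ and $|(E\circ x_n)'|\le Cm_n$, where $C=\max_K(|\partial_tE|+\xi)$. The Lemma gives $t_n'\rightharpoonup t'$ and $(E\circ x_n)'\rightharpoonup(E\circ x)'$. The coefficients $\partial_tE(x_n)$ and $1/\lambda(x_n)$ converge uniformly. Thus (1) and (6) give $P[x_n]\rightharpoonup P[x]$, and then
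$$
|q_n'|=\frac{P[x_n]}{\lambda(x_n)}\ \rightharpoonup\ \frac{P[x]}{\lambda(x)} . \tag{8}
$$
Let $n\to\infty$ in $d(q_n(a),q_n(b))\le\int_a^b|q_n'|$. By (8), (F2) and (2),
$$
|q'|\ \le\ \frac{P[x]}{\lambda(x)}\ \le\ \frac{\xi(x)}{\lambda(x)}\,|q'|\ \le\ |q'|\qquad\text{a.e.} \tag{9}
$$
So equality holds throughout. This gives the first equation of $(S_0)$, and (8) becomes $|q_n'|\rightharpoonup|q'|$. Integrating over $I$ and using (F3) completes the proof of (b).

By (6), the identity $(\lambda(x_n)-1)\,t_n'=\varepsilon_n|q_n'|$ has the weak limit $(\lambda(x)-1)\,t'=0$. This is the second equation of $(S_0)$.

**Step 4: conclusion.** Equality in (9) shows that $P[x]=\xi(x)|q'|$, and that $\xi(x)=\lambda(x)\ge1$ a.e. on $\{|q'|>0\}$. The second equation of $(S_0)$ gives $\xi(x)\le\lambda(x)=1$ a.e. on $\{t'>0\}$. These are the conditions (4), so
$$
M\big(t',|q'|,\xi(x)\big)=\xi(x)\,|q'|=P[x]\quad\text{a.e.}
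$$
Hence (5) holds. Finally, (b) gives $t'+|q'|=m$, so $x$ is nondegenerate if $m>0$ a.e. This proves (c). ∎

## 5. Two by-products

The first is the stability of solutions, which is stated in a remark of [MRS09] with the proof deferred.

**Corollary 1.** *Let $x_n=(t_n,q_n)$ be parametrized metric solutions such that $x_n(s_0)$ converges and $t_n'+|q_n'|\rightharpoonup m$. Then a subsequence converges uniformly to a parametrized metric solution $(t,q)$, with $t_n'\rightharpoonup t'$ and $|q_n'|\rightharpoonup|q'|$.*

*Proof.* Along any solution, (2) and (5) give $\xi|q'|\ge P\ge M\ge\xi|q'|$. Hence (4) holds, and so $P=\xi|q'|=\lambda|q'|$ and $(\lambda-1)t'=0$. Thus each $x_n$ solves $(S_0)$, and Steps 2–4 apply with $\varepsilon_n=0$. ∎

The second is that the driving force need not come from an energy.

**Corollary 2.** *Let $F(t,q)\in T_q^*Q$ depend continuously on $(t,q)\in X$. Put $P[x]=\langle F(x),q'\rangle$, let $\xi$ be the dual norm of $F$, and define solutions by (3) and (5). Then the Theorem still holds.*

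*Proof.* Inequality (2) is unchanged, and the energy was used only to show that $P[x_n]\rightharpoonup P[x]$. Split $I$ into finitely many closed intervals on each of which $q$, and $q_n$ for large $n$, stay in a compact subset of one chart. There the coordinates satisfy $|(q_n^i)'|\le Cm_n$, so the Lemma gives $(q_n^i)'\rightharpoonup(q^i)'$. By (6), $P[x_n]=\sum_iF_i(x_n)(q_n^i)'\rightharpoonup P[x]$. ∎

The argument relies on two hypotheses of the Theorem: the slope is continuous, and friction and viscosity are measured in the same norm. I do not claim that it replaces the lower semicontinuity methods of later papers where these hypotheses are dropped.
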